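\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{The exact range of the Akbari--Kano conjecture on $\{t,r-t\}$-factors for $t\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
We study $\{t,r-t\}$-factors of $r$-regular graphs, where $r>2t$ and both numbers are odd. Akbari and Kano conjectured that such a factor always exists. This is known to be true for $r\le 3t$ and false for $r\ge (t+1)(t+2)$.

We decide all cases with $t\ge3$. Every $r$-regular graph has a $\{t,r-t\}$-factor if and only if $2r<\max\{t^2+6t+7,\,t^2+7t-16\}$ when $t\equiv 3 \pmod 4$, and if and only if $2r<\max\{t^2+6t-1,\,t^2+7t-38\}$ when $t\equiv1\pmod 4$.

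Furthermore, for all these $r$ and $t$ we determine the edge-connectivity that forces a $\{t,r-t\}$-factor, and we decide whether every $r$-regular graph has an $(r-t,t)$-coloring.}
\end{abstract}

\section{Introduction}

All graphs in this paper are finite. Loops and parallel edges are allowed, and a loop contributes 2 to the degree. Let $G$ be a graph and let $X,Y\subseteq V(G)$ be disjoint. The number of edges between $X$ and $Y$ is $e(X,Y)$, and $E(X)$ is the set of edges with at least one end in $X$. The {\em boundary} $\partial X$ consists of the edges with exactly one end in $X$, and $d(X)=|\partial X|$. A set is {\em odd} or {\em even} according to its cardinality. Proper subsets are always non-empty. If $G$ is regular of odd degree, then $d(X)\equiv|X| \pmod 2$.

A {\em $\{t,r-t\}$-factor} of an $r$-regular graph is a spanning subgraph in which every vertex has degree $t$ or $r-t$. Its complement is again such a factor. More generally, an {\em $(r-t,t)$-coloring} \cite{B} is an edge-coloring such that at each vertex $r-t$ edge-ends have one color and the other $t$ have a second color.

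These factors are modular flows on a signed graph. Let $r>3t$ be odd, make all edges negative, and orient each edge either away from both of its ends or towards both. Then out-degree and in-degree are congruent modulo $r-2t$ at every vertex precisely when the edges of the first kind form a $\{t,r-t\}$-factor.

For even $r$ the existence of these factors is settled by the results of Petersen \cite{P} and of Lu, Wang and Yu \cite{LWY}. For odd $r$, Akbari and Kano proposed the following.

\begin{conjecture}[\cite{AK}]\label{conj}
If $r$ is odd and $1\le t<r/2$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{conjecture}

\begin{theorem}[\cite{AK}]\label{AK}
Conjecture \ref{conj} is true if $r\geq 5$ and either $t$ is even or $r\le 3t$.
\end{theorem}

Axenovich and Rollin \cite{AR} found counterexamples for odd $t$ and $r\ge(t+1)(t+2)$. This leaves the range $3t<r<(t+1)(t+2)$ with $t$ odd; see also \cite[Theorem 1.3]{B}. For odd $t\ge3$ let
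\[
\rho(t)=\begin{cases}\frac12\max\{t^2+6t+7,\ t^2+7t-16\}&\text{if } t\equiv3 \pmod 4,\\[2pt]
\frac12\max\{t^2+6t-1,\ t^2+7t-38\}&\text{if } t\equiv1\pmod 4.\end{cases}
\]
For $t=3,5,7,9,11,13$ the values are $17,27,49,67,97,123$.

\begin{theorem}\label{main}
Let $t\ge3$ and $r>2t$ be odd. Let $\lambda\ge1$, and let $\lambda^*$ be the least odd integer with $\lambda^*\ge\lambda$. Every $\lambda$-edge-connected $r$-regular graph has a $\{t,r-t\}$-factor if and only if $r<\rho(t)$ or $r\le t\lambda^*$. The same holds for simple graphs.
\end{theorem}

The case $\lambda=1$ decides Conjecture \ref{conj} for every pair $(r,t)$ with $t \ge 3$ odd. The only pair which is covered neither by this nor by earlier results is $(5,1)$, and we do not treat it. The condition $r\le t\lambda^*$ is the classical condition for a $t$-factor, see Bollob\'as, Saito and Wormald \cite{BSW}. Thus, from $r=\rho(t)$ on, allowing the second degree saves no connectivity at all.

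The flow viewpoint above follows the work of Schubert and Steffen \cite{SS} on signed regular graphs. They translate between modular flows and factors. They also obtain lower bounds by attaching unbalanced blocks to one vertex: parity inside a block restricts the value on its attachment, and these restrictions are added up at the central vertex \cite[Theorem 2.1]{SS}. Our blocks have a similar shape, but use the central vertex together with its blocks as a block on the next level. The existence proof follows the same hierarchy and shows that for $r<\rho(t)$ it breaks down at some level.

Section \ref{ex} constructs the counterexamples. Section \ref{tools} adapts Lov\'asz's factor theorem to vertex sets with prescribed boundary edges. In Section \ref{small} we reduce a smallest counterexample with $r<\rho(t)$. Section \ref{deep} studies the sets at the bottom of the hierarchy, and Section \ref{final} completes the proof.

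\section{Regular graphs without $\{t,r-t\}$-factors}\label{ex}

From now on $t\ge3$ and $r>2t$ are odd. Let $k_0$ be the odd one of the numbers $(t+3)/2$ and $(t+5)/2$, and let
\[
R(k)=(t+2-k)(2k+1)+k,\qquad R'(k)=(t-k)(2k+5)+2k+1 .
\]
For $k=k_0$ we have
\begin{equation}\label{values}
(R(k),R'(k))=\begin{cases}(2k^2-1,\ 2k^2+k-14)&\text{if } t=2k-3,\\ (2k^2-4k-3,\ 2k^2-3k-24)&\text{if } t=2k-5.\end{cases}
\end{equation}
Hence $\rho(t)=\max\{R(k_0),R'(k_0)\}>tk_0$. Both functions decrease along the odd integers $k\ge k_0$.

For odd $x\le t$ and odd $c$ we define a block $M_x(c)$. It has a {\em root} with $c$ dangling edges. If $x<t$, then the root is also joined to $t-x$ copies of $M_{x+2}(2x+5)$ by all of their dangling edges. Loops fill the degree of the root up to $r$. The block exists if $(t-x)(2x+5)+c\le r$ and $R'(y)\le r$ for all odd $y$ with $x<y\le t$. The block $M_t(t+2)$ is, in essence, the one used in \cite{AR}.

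In an $(r-t,t)$-coloring, the color that occurs $r-t$ times at a vertex is its {\em main color}. The other $t$ edge-ends at this vertex are {\em minor}.

\begin{lemma}\label{block}
In every $(r-t,t)$-coloring of a graph containing $M_x(c)$, the number of dangling edges which are minor at the root is odd and at most $x$.
\end{lemma}
{\bf Proof.} Loops contribute an even number of minor ends, which settles $x=t$. Let $x<t$, and let $\alpha$ be the main color of the root. By induction, a copy of $M_{x+2}(2x+5)$ whose root has main color $\alpha$ gives an odd number of minor ends to our root. Any other copy gives at least $(2x+5)-(x+2)=x+3$. One copy of the second kind would result in at least $(t-x-1)+(x+3)>t$ minor ends. So all copies are of the first kind, and the statement follows since $t-x$ is even. \hfill$\square$

\begin{theorem}\label{neg}
Let $r\ge\rho(t)$, and let $j$ be the largest odd integer with $tj<r$. There is a $j$-edge-connected $r$-regular graph without an $(r-t,t)$-coloring. Furthermore, there is a simple $j$-edge-connected $r$-regular graph without a $\{t,r-t\}$-factor.
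\end{theorem}
{\bf Proof.} We have $j\ge k_0$. Hence $M=M_{\min\{j-2,t\}}(j)$ exists. By Lemma \ref{block}, its dangling edges never all have the same color.

Let $\mu=\lfloor r/3\rfloor$ if $r\ge6t+3$, and $\mu=2t$ otherwise. In the second case $t\in\{3,5\}$, $j=5$ and $r-4t\ge t+2$. Take vertices $u_i,v_i,w_i$ for $i\in\mathbb Z_j$. Join $w_i$ to each of $u_i$ and $u_{i+1}$ by $\mu$ edges, and to $v_i$ by $r-2\mu$ edges. The vertices $u_i,v_i$ have $jr$ unused edge-ends in total, to which we attach $r$ copies of $M$. This is done arbitrarily, except that in the second case one copy is attached entirely to each $u_i$ and $t-1$ copies entirely to each $v_i$. All classes of parallel edges between the $u_i,v_i,w_i$ or inside a copy of $M$ have size at least $j$. So the graph is $j$-edge-connected.

Suppose that it has an $(r-t,t)$-coloring. If $s$ copies of $M$ are attached entirely to a vertex, then at most $t-s$ of its other edge-ends are minor. Such a vertex has the same main color as every neighbor $w_i$ to which it is joined by more than $2t-s$ edges. By the choice of $\mu$, all $u_i,v_i,w_i$ therefore have the same main color. The $u_i$ and $v_i$ have $2jt$ minor ends, and $jt$ of them lie on edges to the $w_i$. Each of the $r$ copies of $M$ needs one of the remaining $jt<r$, a contradiction.

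Now replace every vertex by a copy of $K_{r-1,r}$, attaching its $r$ edge-ends to the $r$ vertices of degree $r-1$ (cf.\ \cite{M,AR}). The result is simple, and it is $j$-edge-connected because $K_{r-1,r}$ is $(r-1)$-edge-connected. In a $\{t,r-t\}$-factor all degrees are congruent to $t$ modulo $r-2t$. So the number of attached ends of a copy which belong to the factor is congruent to $rt-(r-1)t=t$. As $r>3t$, this number is $t$ or $r-t$, and we would obtain a factor of the first graph. \hfill$\square$

\section{Factors with prescribed boundary edges}\label{tools}

We will use the following theorem of Lov\'asz. Here $f(S)=\sum_{v\in S}f(v)$.

\begin{theorem}[\cite{L}]\label{Lov}
Let $0\le g\le f$ be integer functions on the vertices of a graph $H$. Then $H$ has a spanning subgraph with degrees between $g$ and $f$ if and only if
\[
f(S)+\sum_{v\in T}(\deg_{H-S}(v)-g(v))-q\ge0
\]
for all disjoint $S,T\subseteq V(H)$, where $q$ counts the components $K$ of $H-S-T$ with $g=f$ on $K$ and $f(K)+e(K,T)$ odd. If $g=f$, then the left side has the parity of $f(V(H))$.
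\end{theorem}

Let $G$ be $r$-regular and $X\subseteq V(G)$. An {\em $f$-factor of $X$} is a set $F\subseteq E(X)$ in which each $v\in X$ has degree $f(v)$. A {\em pair} $(S,T)$ in $X$ consists of two disjoint subsets of $X$, and its {\em components} are those of $G[X-S-T]$. Put
\[
p=|S|-|T|,\qquad b=r|T|-e(S,T),\qquad a=r|S|-e(S,T)=b+rp .
\]
Let $P,Q\subseteq\partial X$ be disjoint. A component $K$ is {\em closed} if $\partial K\cap\partial X\subseteq P\cup Q$. Let $q$ count the closed components for which $f(K)-|P\cap\partial K|+e(K,T)$ is odd, and let
\[
\eta_X(S,T;P,Q)=f(S)+r|T|-f(T)-e(S,T)-|P\cap\partial S|-|Q\cap\partial T|-q .
\]
This number does not change if we replace $f$ by $r-f$ and interchange $S$ with $T$ and $P$ with $Q$. For $f\equiv t$, its first four terms add up to $tp+b$.

\begin{lemma}\label{crit}
Let $P,Q,W\subseteq\partial X$ be disjoint and $u\ge0$. Suppose that no $f$-factor of $X$ contains $P$, avoids $Q$ and has at most $u$ edges in $W$. Then there is a pair with
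\[
\eta_X(S,T;P,Q)<0\qquad\text{or}\qquad\eta_X(S,T;P,Q\cup W)+u<0 .
\]
If $P\cup Q=\partial X$, then $\eta_X(S,T;P,Q)\equiv f(X)-|P|\pmod 2$ for every pair.
\end{lemma}
{\bf Proof.} If $u=0$, move $W$ into $Q$. If a vertex $v$ meets more than $f(v)$ edges of $P$, take $(\{v\},\emptyset)$. Otherwise start with $G[X]$ and lower each $f(v)$ by the number of edges of $P$ at $v$. Let the edges of $W$ end in one new vertex with bounds $0$ and $u$. Let each edge of $\partial X-(P\cup Q\cup W)$ end in a new vertex of its own with bounds $0$ and $1$.

Now apply Theorem \ref{Lov}. Its left side does not increase if we remove a new vertex from $T$, or one of the latter new vertices from $S$. The two alternatives correspond to the first new vertex lying outside or inside $S$. \hfill$\square$

The next lemma allows us to choose a factor of a subset after the pair is known.

\begin{lemma}\label{restrict}
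Let $C\subset X$, $Z=X-C$, $\Lambda=\partial C\cap\partial Z$ and $W\subseteq\partial X$. Let $F$ be an $f$-factor of $C$. For every pair in $X$,
\[
\eta_Z\big(S-C,T-C;\,F\cap\Lambda,\,(\Lambda-F)\cup(W\cap\partial Z)\big)-|F\cap W|\le\eta_X(S,T;\emptyset,W).
\]
\end{lemma}
{\bf Proof.} Let $A$ be the number of ends in $S$ of edges of $F$, plus the number of ends in $T$ of edges of $E(C)-F$. Let $e'$ be the number of $S$--$T$ edges in $E(C)$. The right side minus the left side is
\[
A+|F\cap W|-e'-|W\cap\partial(T\cap C)|-q_X+q_Z .
\]
Every edge counted by the third or fourth term contributes 1 to $A+|F\cap W|$. Call an edge of $E(C)\cap\partial K$ {\em bad} for a component $K$ if it lies in $F$ and goes to $S$ or belongs to $W$, or if it is not in $F$ and goes to $T$. Every bad edge contributes a further 1.

So it suffices to consider a component $K$ which is counted by $q_X$ and has no bad edge. Summing the degrees of $F$ over $K\cap C$ shows that
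\[
f(K-C)-|F\cap\Lambda\cap\partial(K-C)|+e(K-C,T-C)\equiv f(K)+e(K,T)\equiv1 \pmod 2 .
\]
Hence some component of $G[K-C]$ is counted by $q_Z$. \hfill$\square$

Now let $f\equiv t$ on a set $Z$. Let $\Lambda,Q\subseteq\partial Z$ be disjoint, $N=|\Lambda|+|Q|$, and let $(S,T)$ be a pair in $Z$. We call the edges of $\Lambda\cup Q$ {\em prescribed}, and closedness refers to them. A closed component has {\em type} 1 or 2 if it has no edge to $T$ and is odd or even, respectively. Otherwise it has type 3. We use the following notation.
\begin{itemize}
\item $n$ and $m$ are the numbers of components of type 1 and type 3.
\item $L$ is the set of edges of $\Lambda$ with an end in $S$ or in a component of type 2.
\item $\beta=b-m-|(\Lambda\cup Q)\cap\partial T|$. Note that $\beta\ge0$.
\item $B_0$ is the union of $S$, $T$ and the closed components.
\item $\omega$ counts the unprescribed edges of $\partial B_0$ and the edges of $\Lambda$ with no end in $B_0$.
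\end{itemize}

\begin{lemma}\label{count}
Let $\gamma\ge\ell\ge2$. Suppose that every component $K$ satisfies $d(K)\ge\ell$, that $d(K)\ge\gamma$ if $K$ is odd, and that $|\Lambda\cap\partial K|\le d(K)/2$ if $K$ is even. Then for every $P\subseteq\Lambda$,
\begin{align}
&\eta_Z(S,T;P,(\Lambda-P)\cup Q)\ge tp+\beta-n-|P\cap L|,\label{c1}\\
&n\gamma+m(\ell-2)+2|L|-N+\omega\le rp+2\beta,\label{c2}\\
&b\le\beta+m+N-|L|.\label{c3}
\end{align}
\end{lemma}
{\bf Proof.} A component of type 2 is counted by $q$ only if it meets an edge of $P$. This gives (\ref{c1}), and (\ref{c3}) follows from the definition of $\beta$.

Let $\pi_K$ and $\pi_T$ be the numbers of prescribed edges outside $L$ which meet $K$ and $T$, respectively. Write $\omega=\omega_S+\omega_T+\omega_\Lambda$, where the first two terms count the unprescribed edges of $\partial B_0$ at $S$ and at $T$. According to the type of $K$, the number $e(K,S)+\pi_K$ is at least $\gamma$, $|L\cap\partial K|$ or $\ell-e(K,T)$. At most $\beta+m-\omega_T$ edges join $T$ to closed components. Hence
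\[
rp+\beta+m+\pi_T=a\ge|L|+n\gamma+m\ell-(\beta+m-\omega_T)-\sum_K\pi_K+\omega_S ,
\]
where $K$ ranges over the closed components. Since $\pi_T+\sum_K\pi_K\le N-|L|-\omega_\Lambda$, we obtain (\ref{c2}). \hfill$\square$

\section{A smallest counterexample}\label{small}

Until the end of the proof of Theorem \ref{pos} we assume that $3t<r<\rho(t)$. Let $k=3$ if $r\le5t$. Otherwise let $k$ be the largest odd integer with $tk\le r$. Put $J=2k-1$ if $r<R(k)$, and $J=2k-3$ otherwise.

\begin{lemma}\label{num}
1) $tk\le r\le t(k+2)$, $\ 3k-1\le2t+2$ and $3k-4\le r-2t$.\\
2) $r<(t+k+2-x)x$ for $k+2\le x\le2k-3$.\\
3) $r<(t+4-k)(2k-1)$ and $r<(t+3-k)(2k+1)$.\\
4) If $J=2k-1$, then $r\le R(k)-2$ and $r\le(t+4-k)(2k-1)-k-2$.\\
5) If $J=2k-3$, then $k\ge15$, $t-k\in\{k-3,k-5\}$ and $r\le R'(k)-2$.
\end{lemma}
{\bf Proof.} For $r\le5t$ we have $J=5$, and all statements are immediate. Let $r>5t$. Then $t\ge7$, $k\ge5$ and $r<t(k+2)$. By (\ref{values}), $\rho(t)-2<t(k_0+2)$. Hence $k\le k_0$, which gives 1).

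If $k<k_0$, then $t\ge2k-1$, and therefore
\[
R(k)-t(k+2)\ge k+3,\qquad (t+4-k)(2k-1)-t(k+2)\ge2k-1 .
\]
So $J=2k-1$, and 3) and 4) hold. If $k=k_0$, then 3), 4) and 5) follow from (\ref{values}), because $(t+4-k)(2k-1)$ equals $R(k)+k$ or $R(k)+k+4$.

By concavity it suffices to check 2) at the ends of the interval. The values there are $t(k+2)$ and $t(k+2)+(k-5)(t-2k+3)$. The second one is smaller only if $t=2k-5$, and then it equals $2k^2-3k>\rho(t)$. \hfill$\square$

Suppose that some $r$-regular graph has no $\{t,r-t\}$-factor, and let $G$ be one with the fewest vertices. Then $G$ is connected. It has no 2-edge-cut either. Otherwise we could join the two loose ends on each side of the cut, and combine factors of the two smaller graphs which, after complementing, contain the new edges. Hence $d(X)\ge4$ for every even proper subset $X$ of $V(G)$. This reduction, and a special case of Lemma \ref{balanced} below, are used for $r=5$ in \cite{B}.

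An edge-end at $S\cup T$ is {\em outer} if its edge does not join $S$ to $T$. There are $a$ outer ends at $S$ and $b$ at $T$.

\begin{lemma}\label{fill}
Let $(S,T)$ be a pair with $p\in\{0,1\}$. Mark $i\le t$ outer ends at $S$ and $i-tp$ outer ends at $T$. Suppose that the marked ends at $S$ and the unmarked outer ends at $T$ number at most $2t+1$ together. Suppose also that $b'\ge2t+2$ for every pair $(S',T')\ne(S,T)$ with $S'\subseteq S$, $T'\subseteq T$ and $|S'|=|T'|\ge1$. Then some set of $S$--$T$ edges, together with the marked ends, gives degree $t$ to all vertices of $S\cup T$.
\end{lemma}
{\bf Proof.} Let $f(v)$ be $t$ minus the number of marked ends at $v$. Then $f\ge 0$ and $f(S)=f(T)$. By Ore's theorem on bipartite graphs \cite{O}, the required set exists if $f(S')-f(T')+e(T',S-S')\ge0$ for all $S'\subseteq S$ and $T'\subseteq T$.

This expression equals $tp'+b'-x-y$, where $x$ counts the marked ends at $S'$ and $y$ the unmarked outer ends at $T'$. If $p'\ge1$, use $x\le t$ and $y\le b'$. If $p'\le-1$, use $tp'+b'\ge a'+r-t$, $x\le a'$ and $y\le2t+1\le r-t$. If $p'=0$, then the expression is 0 or $b'>x+y$. \hfill$\square$

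\begin{lemma}\label{balanced}
Every pair in $V(G)$ with $|S|=|T|\ge1$ has $b\ge2t+2$.
\end{lemma}
{\bf Proof.} Otherwise choose such a pair with $b\le2t+1$ and $|S|$ minimum. Match the outer ends at $S$ with those at $T$. Delete $S\cup T$ and the $S$--$T$ edges, and glue the remaining edges along the matching, discarding closed chains. The resulting smaller $r$-regular graph has a $\{t,r-t\}$-factor. It marks the same number $i$ of outer ends at $S$ and at $T$. After complementing we may assume that $i\le t$. By Lemma \ref{fill} the factor extends to $G$, a contradiction. \hfill$\square$

\begin{lemma}\label{key}
In the situation of Lemma \ref{count} let $S\cup T\ne\emptyset$, $4\le\ell\le2k-1$ and $\gamma\ge k+2$. Let $u$ be an integer with
\[
\eta_Z(S,T;P,(\Lambda-P)\cup Q)+u<0,\quad N-u\le\ell+k-1,\quad N-2u\le\ell+k-2 .
\]
Then $p\ge1$, $\ n\ge n_0:=tp+\beta+u+1-|P\cap L|$, and
\begin{equation}\label{K}
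(t+u+1-|P\cap L|)\gamma+2|L|-N+\omega+\xi\le r,
\end{equation}
where $\xi=(p-1)(t\gamma-r)+\beta(\gamma-2)+m(\ell-2)+(n-n_0)\gamma\ge0$.
\end{lemma}
{\bf Proof.} By (\ref{c1}), $n\ge n_0$. Thus $\beta\le n+|L|-u-1-tp$, and (\ref{c2}) yields
\[
(n+m)(\ell-2)\le(r-2t)p+N-2u-2\le(r-2t)p+\ell+k-4 .
\]
By Lemma \ref{num} the right side is negative if $p<0$. Let $p=0$. Then $n+m\le1$ if $\ell>k$, and $n+m\le k/2$ otherwise. In both cases (\ref{c3}) gives
\[
b\le n+m+N-u-1\le n+m+\ell+k-2\le3k-2<2t+2,
\]
contrary to Lemma \ref{balanced}. So $p\ge1$, and (\ref{K}) is a rearrangement of (\ref{c2}). \hfill$\square$

The hypothesis on even components will usually come from the identity
\begin{equation}\label{half}
d(X-K)=d(X)+d(K)-2|\partial K\cap\partial X|\qquad(K\subseteq X).
\end{equation}

\begin{lemma}\label{even}
There is no non-empty even set $X$ with $c=d(X)\le2k-2$ such that $d(K)\ge\max\{2k-2,c+2\}$ for all proper subsets $K$ of $X$.
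\end{lemma}
{\bf Proof.} Suppose that $X$ is such a set. Then $G[X]$ is connected. Delete $X$ and join the edges of $\partial X$ in pairs. A factor of the smaller graph selects an even set $P\subseteq\partial X$, and we may assume that $|P|\le c/2$. No $t$-factor of $X$ meets $\partial X$ in $P$. By Lemma \ref{crit} there is a pair with $\eta_X(S,T;P,\partial X-P)\le-2$, and $S\cup T\ne\emptyset$.

Apply Lemma \ref{key} with $\Lambda=P$, $u=1$ and $\ell=2k-2$. We can take $\gamma=2k-1$ if $c\le2k-4$, and $\gamma=2k+1$ if $c=2k-2$. Since $|L|\le c/2$, we get $(t+2-c/2)\gamma\le r$. This contradicts part 3) of Lemma \ref{num}. \hfill$\square$

\section{Sets without small inner cuts}\label{deep}

A {\em solution} on $X$ is a set $F\subseteq E(X)$ in which every vertex of $X$ has degree $t$ or $r-t$. The vertices of degree $r-t$ form its {\em high set} $U$. Since $r-t$ is even,
\begin{equation}\label{par}
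|F\cap\partial X|\equiv|X|-|U|\pmod 2 .
\end{equation}
We call $X$ {\em detachable} if some solution on $X$ avoids $\partial X$.

\begin{lemma}\label{low}
Let $J=2k-1$. Let $X$ be odd, $c=d(X)\le2k-1$, and $d(K)\ge2k$ for all proper subsets $K$ of $X$.\\
1) Every $P\subseteq\partial X$ with $|P|=\min\{c,k-1\}$ is contained in a $t$-factor of $X$.\\
2) If $c=2k-1$, $W\subseteq\partial X$ and $|W|=2k-2$, then some $t$-factor of $X$ has at least $k$ edges in $W$.
\end{lemma}
{\bf Proof.} For 1) let $Q=\emptyset$. For 2) choose $k-1$ edges $P\subseteq W$ and let $Q=\partial X-W$. By (\ref{par}) it suffices to find a $t$-factor which contains $P$ and avoids $Q$.

If there is none, then some pair has $\eta_X(S,T;P,Q)<0$. Here $S\cup T\ne\emptyset$, because $G[X]$ is connected, and $X$ is closed only if $P=\partial X$, in which case $t|X|-|P|$ is even. Lemma \ref{key} with $\Lambda=P$, $u=0$, $\ell=2k-1$ and $\gamma=2k+1$ gives $R(k)-1-|Q|+\omega\le r$. By Lemma \ref{num}, $\omega<|Q|$. So we are in case 2) and $\omega=0$. But in this case $\partial X$ has an unprescribed edge. It meets $S\cup T$ or a component which is not closed, and therefore $\omega\ge1$. \hfill$\square$

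\begin{lemma}\label{high}
Let $J=2k-3$. Let $X$ be odd and not detachable, $c=d(X)\le2k+3$, and $d(K)\ge2k-2$ for all proper subsets $K$ of $X$.\\
1) If $c\le2k-1$, then every $P\subseteq\partial X$ with $|P|=\min\{c,k-1\}$ is contained in a $t$-factor of $X$.\\
2) If $c\ge2k+1$, then some $t$-factor of $X$ has at least $k+2$ edges in $\partial X$.
\end{lemma}
{\bf Proof.} We use induction on $|X|$. Let $\ell=2k-2$, $\gamma=2k-1$ and $z=t-k$. Then $z$ is even and $10\le z\le k-3$. By Lemma \ref{num},
\begin{equation}\label{top}
r\le z(2k+5)+2k-1\le\min\{(z+2)(2k+3)-13,\ (z+4)\gamma-15\}.
\end{equation}

\begin{claim}\label{cl}
Let $K$ be a proper subset of $X$ with $G[K]$ connected. Then $K$ has a $t$-factor with at least three edges in $\partial K$. If $d(K)\le r-2t$, $Q\subseteq\partial K$ and $|Q|<\ell$, then $K$ also has a $t$-factor which avoids $Q$ and has at most $d(K)/\gamma$ edges in $\partial K$.
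\end{claim}
{\bf Proof.} If three edges of $\partial K$ lie in no $t$-factor, then Lemmas \ref{crit} and \ref{key} give $(t-2)\gamma\le r$, contrary to (\ref{top}).

If the second statement fails, then Lemma \ref{crit} gives a pair with $\eta_K(S,T;\emptyset,Q')+u<0$, where $(Q',u)$ is $(Q,0)$ or $(\partial K,\lfloor d(K)/\gamma\rfloor)$. In both cases $|Q'|<(u+1)\gamma$. By Lemma \ref{count} with $\Lambda=\emptyset$, we have $n\ge tp+\beta+u+1$ and $n\gamma\le rp+2\beta+|Q'|$. For $p\ge0$ this implies $(u+1)\gamma\le|Q'|$. For $p<0$ it implies $0<(r-2t)p+|Q'|$. Both are impossible. $\square$

\medskip
Suppose that the lemma fails for $X$. Then there is a pair with
\[
\eta_X(S,T;P,\emptyset)+u<0,
\]
where $u=0$ in case 1), while $P=\partial X$ and $u=c-k-1$ in case 2). To see this in case 2), note that by (\ref{par}) no $(r-t)$-factor of $X$ has at most $u$ edges in $\partial X$, and apply Lemma \ref{crit}. Its other alternative, $\eta_X(S,T;\emptyset,\emptyset)<0$, would give $(t+1)\gamma\le r$ by Lemma \ref{key}.

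A component counted by $q$ has an odd number of edges to $S$. Hence $q+|P\cap\partial S|\le a$ and $\eta_X\ge(t-r)p$. Thus $p\ge1$.

We now count the components differently from Section \ref{tools}. Call a component {\em pendant} if it is odd and all its boundary edges go to $S$. Let there be $n$ pendant and $m$ other components. Let $m_1$ of them have an edge to $T$, and let $m_2$ have no such edge but meet $P$. Put
\[
\beta=b-m_1,\qquad\mu=|P|-|P\cap\partial S|-m_2,\qquad\nu=\beta+\mu+m .
\]
Then $\beta,\mu\ge0$ and $q\le n+m_1+m_2$. Hence
\begin{equation}\label{n}
n\ge t(p-1)+\beta+\mu+\begin{cases}z+2&\text{in case 1)},\\ z&\text{in case 2)}.\end{cases}
\end{equation}
With $s=|\partial X\cap\partial S|\ge|P|-\mu-m_2$ we also have
\begin{equation}\label{sum}
n\gamma+m\ell\le\sum_Kd(K)\le(a-s)+b+(c-s)\le rp+2\nu+c-2|P| .
\end{equation}
Here $c-2|P|$ is at most 1 in case 1) and at most $-2k-1$ in case 2). In both cases (\ref{top})--(\ref{sum}) give
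\[
\nu(2k-4)+(p-1)(t\gamma-r)\le6z-2\le6k-20 .
\]
As $t\gamma-r\ge t(k-3)>6k$, it follows that $p=1$ and $\nu\le2$. Consequently $b\le2$ and $\sum_Kd(K)\le r+5$. Each component $K$ has $d(K)\le r+5-(z-1)\gamma\le r-2t$. At most $b+c-s\le k+2<\ell$ of its boundary edges do not go to $S$.

Let $C$ be a pendant component with $d(C)$ minimum. By Claim \ref{cl}, every component $K\ne C$ has a $t$-factor with $x_K\le d(K)/\gamma$ boundary edges, all of which go to $S$. Let $x=1+\sum_{K\ne C} x_K$. By (\ref{par}), $x$ is even. Since $x\gamma\le r+5$, we have $x\le z+2$.

We show that $C$ has a solution with an even number $h\le t+1-x$ of boundary edges. This is clear if $C$ is detachable. Otherwise we apply the induction hypothesis to $C$ and take complements. If $d(C)\le2k+1$, this gives $h\le k-1\le t+1-x$.

Let $d(C)\ge2k+3$. Then $n<z+2$ by (\ref{top}), so we are in case 2). Now (\ref{top})--(\ref{sum}) give
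\[
z(2k+3)+\nu(2k-2)\le\sum_Kd(K)\le z(2k+3)+2z-2+2\nu .
\]
Hence $\nu=0$, $n=z$, $d(C)=2k+3$, and $d(K)<2\gamma$ for all components $K$. Thus $x=z$, and induction gives $h\le k+1=t+1-x$.

So far the components other than $C$ use $x-1\le t-h$ edges to $S$, and both numbers are odd. By Claim \ref{cl} they can also use at least $3(n-1)\ge3(z-1)\ge t$ such edges. We can pass from one $t$-factor of a pendant component to another by switching alternating trails, and each switch changes the number of boundary edges by $0$ or $\pm2$. Hence the $t$-factors can be chosen to use exactly $t-h$ edges to $S$.

Together with the solution on $C$ they mark $t$ outer ends at $S$ and none at $T$. By Lemmas \ref{fill} and \ref{balanced} we obtain a solution on $X$ which avoids $\partial X$, a contradiction. \hfill$\square$

\section{The existence of $\{t,r-t\}$-factors}\label{final}

Let $Y$ be an inclusion-minimal odd set with $d(Y)\le k$. Then $G[Y]$ is connected, and every odd proper subset $K$ of $Y$ has $d(K)\ge k+2$.

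An {\em atom} is a proper subset $X$ of $Y$ with $d(X)\le J$ such that $d(K)>d(X)$ for all proper subsets $K$ of $X$. A set $W\subseteq\partial X$ is {\em small} for the atom $X$ if $2|W|<\min\{d(X),k\}$. Let $u_X(W)=0$ if $W$ is small, and $u_X(W)=\max\{1,|W|-k+1\}$ otherwise.

\begin{lemma}\label{atom}
The set $Y$ is detachable. Furthermore, every atom $X$ has an odd subset $U$ with the following property. For each $W\subseteq\partial X$, some solution on $X$ with high set $U$ has at most $u_X(W)$ edges in $W$. If $d(X)=2k-1$ and $|W|=2k-2$, then some such solution has at most $k-2$ edges in $W$.
\end{lemma}
{\bf Proof.} Let $X$ be an atom or $X=Y$. We use induction on $|X|$. Let $c=d(X)$, and let $c'$ be the minimum of $d(K)$ over the proper subsets $K$ of $X$, with $c'=\infty$ if $|X|=1$.

First let $c'>J$. By Lemma \ref{even}, $X$ is odd. If $X$ is detachable, take the high set of a solution that avoids $\partial X$. Otherwise take $U=X$ and the complements of the $t$-factors given by Lemma \ref{low} or Lemma \ref{high}. For $X=Y$ such a complement has at most one boundary edge, and hence none by (\ref{par}).

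Now let $c'\le J$. Choose an inclusion-minimal proper subset $C$ of $X$ with $d(C)=c'$. It is an atom, so it has an odd subset $U$ as in the lemma. Let $f=r-t$ on $U$ and $f=t$ on $X-U$. We show that $U$ works for $X$. The last statement of the lemma does not apply to $X$, since an atom $X$ has $c<c'\le 2k-1$.

Suppose that $U$ does not work. By Lemma \ref{crit} there are a pair and a set $W\subseteq\partial X$ with
\[
\eta_X(S,T;\emptyset,W)+u<0 .
\]
If $X$ is an atom, then $u=u_X(W)$, and possibly $W=\emptyset$. If $X=Y$, then $W=\partial Y$, and we can take $u=1$ because $\eta_Y$ is even. So one of the following holds:
\begin{itemize}
\item[(i)] $u\ge1$ and $|W|\le u+k-1$;
\item[(ii)] $u=0$, $X$ is an atom, and $W$ is small for $X$.
\end{itemize}

Let $Z=X-C$ and $\sigma=|W\cap\partial C|$. Since $d(Z)\ge c'$, identity (\ref{half}) shows that at most $c/2$ edges of $\partial X$ meet $C$. In particular, $2\sigma\le c$. The graph $G[Z]$ is connected. If $c<c'$, this follows from $d(Z)\le c+c'<2c'$. If $c\ge c'$, then $X=Y$, $C$ is even, and an odd component of $G[Z]$ has more than $k$ boundary edges, so a second component would again give $d(Z)>c+c'$.

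\begin{claim}
$S\cup T\not\subseteq C$.
\end{claim}
{\bf Proof.} Suppose otherwise, and let $F$ be the solution on $C$ for the set $W\cap\partial C$. By Lemma \ref{restrict}, $u<|F\cap W|+q$ with $q\le1$. If $q=1$, then $\partial Z\cap\partial X\subseteq W$, and so $|W|\ge\sigma+c/2$.

If $W\cap\partial C$ is small for $C$, then $F\cap W=\emptyset$. So $u=0$ and $|W|\ge c/2$, contrary to (ii). Hence $2\sigma\ge\min\{c',k\}$.

If $c\ge c'$, then $d(Z)>c$ gives $2\sigma<c'\le k$, which is impossible. So $2\sigma\le c<c'$, and therefore $k<2\sigma\le2k-2$. It follows that $X$ is an atom, $u\ge1$ and $|F\cap W|\le1$. Thus $u=q=1$. But then $|W|\ge2\sigma\ge k+1$ and $u\ge2$, a contradiction. $\square$

\medskip
Apply Lemma \ref{count} to the pair $(S-C,T-C)$ in $Z$, with $\Lambda=\partial C\cap\partial Z$, $Q=W\cap\partial Z$ and $\ell=c'$. Let $\gamma$ be the least odd integer which is at least $\max\{c',k+2\}$. The hypothesis on even components $K$ holds because $d(C\cup K)\ge d(C)$.

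Let $W'=L\cup(W\cap\partial C)$ and $w=|W'|$. Let $F$ be the solution on $C$ for $W'$, using the last statement of the lemma if it applies. Put $h=|F\cap W'|$.

By Lemma \ref{restrict} we can use Lemma \ref{key} with $P=F\cap\Lambda$ and with $u-|F\cap W|$ in place of $u$. Its two numerical conditions follow from (i) or (ii), since $N\le c'+|W|-2\sigma$ and $|F\cap W|\le\sigma$. Let $\varphi=|(\partial C\cap\partial X)-W|$. Then $2|L|-N=2w-c'-|W|+\varphi$, and (\ref{K}) becomes
\begin{equation}\label{fin}
\Theta+\Delta+\xi\le r,\quad\text{where }\ \Theta=(t+1-h)\gamma+2w-c',\quad\Delta=u\gamma-|W|+\varphi+\omega .
\end{equation}

In case (i), $\Delta\ge\gamma-k\ge2$. In case (ii) let $B=B_0\cup C$. Then $d(B)\le|W|+\varphi+\omega$, and so
\begin{equation}\label{Delta}
\Delta\ge d(B)-2|W|\ge c-2|W|\ge2 ,
\end{equation}
because $c$ is even or $c\ge k+2$. Thus $\Theta\le r-2$ in both cases.

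If $h=0$, then $\Theta\ge t\gamma\ge r$. If $h=1$, then $W'$ is not small for $C$, so $2w\ge\min\{c',k+1\}$. As $t\gamma-r\ge\max\{0,c'-k-2\}$, we get $\Theta\ge r-1$.

Hence $h\ge2$ and $w\ge h+k-1$. Moreover $h\le c'-k$, since $h=c'-k+1$ would force $W'=\partial C$ and contradict (\ref{par}). We have
\[
\Theta\ge(t+1-h)\gamma+2h+2k-2-c' ,
\]
and the right side decreases in $h$. If $c'\le2k-3$, then $\Theta\ge(t+k+2-c')c'-2\ge r-1$ by part 2) of Lemma \ref{num}. So $c'\ge2k-2$ and $J=\gamma=2k-1$. If $h\le k-2$, then $\Theta\ge(t+4-k)(2k-1)-4>r$ by part 4) of that lemma.

It remains to consider $h=k-1$ and $c'=2k-1$. Then $w=2k-1$ by the choice of $F$, and $\Theta=(t+3-k)(2k-1)$. Now (\ref{fin}) and part 4) of Lemma \ref{num} give
\[
\Delta+\xi\le k-3 .
\]
In case (i) this contradicts $\Delta\ge\gamma-k=k-1$. In case (ii), (\ref{Delta}) gives $k\ge5$, $\xi\le k-5$ and $d(B)\le k-3+2|W|\le2k-4$. Therefore $B=X$. Since $t\gamma-r\ge t(k-3)$, the bound on $\xi$ forces $p=1$, $\beta=m=0$ and $n=n_0=t+2-k$. Hence $|X|\equiv p+|C|+n\equiv0\pmod 2$. So $X$ is an even set with $d(X)\le2k-4$, and all its proper subsets $K$ have $d(K)\ge2k-1$. This contradicts Lemma \ref{even}. \hfill$\square$

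\begin{lemma}\label{single}
For every $e\in\partial Y$ there is a $t$-factor of $Y$ whose only boundary edge is $e$.
\end{lemma}
{\bf Proof.} Otherwise some pair has $\eta_Y(S,T;\{e\},\partial Y-e)\le-2$, and $S\cup T\ne\emptyset$. Lemma \ref{key} with $\Lambda=\{e\}$, $u=1$, $\ell=4$ and $\gamma=k+2$ gives $(t+1)(k+2)+2-k\le r$. This contradicts $r\le t(k+2)$. \hfill$\square$

\begin{theorem}\label{pos}
If $3t<r<\rho(t)$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{theorem}
{\bf Proof.} Let $G$ be the smallest counterexample chosen above. Take a maximal family of pairwise disjoint sets $Y_i$, each of which is inclusion-minimal among the odd sets with at most $k$ boundary edges. Every odd set $K$ which is disjoint from all $Y_i$ has $d(K)\ge k+2$.

Contract each $Y_i$ to a vertex, delete the loops at these vertices, and give them the bounds $g=0$ and $f=1$. Put $g=f=t$ elsewhere, and let $\theta=t/r$. As $tk\le r$, every vertex satisfies $g(v)\le\theta\deg(v)\le f(v)$. So the left side in Theorem \ref{Lov} is at least
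\[
\sum_K\big(\theta\,e(K,S)+(1-\theta)\,e(K,T)\big)-q ,
\]
where $K$ ranges over the components.

A component $K$ counted by $q$ contains no contracted vertex, and $e(K,S)$ is odd. If $e(K,T)\ge1$, then $K$ contributes at least 1 to the sum. Otherwise $K$ is odd and contributes at least $\theta(k+2)\ge1$. Hence the contracted graph has a subgraph with the prescribed degrees. It contains at most one edge of each $\partial Y_i$, so it extends to $G$ by Lemmas \ref{atom} and \ref{single}. This contradicts the choice of $G$. \hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} For $r<\rho(t)$ apply Theorem \ref{AK} or Theorem \ref{pos}. If $r\le t\lambda^*$, then every odd set $K$ has $\theta\,d(K)\ge1$, and the last computation, with nothing contracted, gives a $t$-factor. If $r\ge\rho(t)$ and $r>t\lambda^*$, then Theorem \ref{neg} gives a simple counterexample with $j\ge\lambda$. \hfill$\square$

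\medskip
A $\{t,r-t\}$-factor and its complement form an $(r-t,t)$-coloring. Thus Theorems \ref{main} and \ref{neg} imply the following corollary on the colorings of \cite{B}, where loops are allowed as in that paper.

\begin{corollary}
Let $t\ge3$ and $r>2t$ be odd. Every $r$-regular graph has an $(r-t,t)$-coloring if and only if $r<\rho(t)$.
\end{corollary}

\section{Concluding remarks}

The two terms in $\rho(t)$ come from different levels of the construction. The number $R(k_0)$ is the degree needed at the root of $M_{k_0-2}(k_0)$, and $R'(k_0)$ is the degree needed one level below. The second term is the larger one for $t\ge27$ if $t\equiv3\pmod4$, and for $t\ge41$ if $t\equiv1\pmod 4$.

Our reductions depend on the fact that the complement of a $\{t,r-t\}$-factor is a factor of the same kind. Without this symmetry we do not know the answer.

\begin{problem}
Let $r$ be odd. For which odd $a$ and even $a'$ does every $r$-regular graph have a spanning subgraph with all degrees in $\{a,a'\}$?
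\end{problem}

The replacement of vertices by copies of $K_{r-1,r}$ in Theorem \ref{neg} was justified for two colors only.

\begin{problem}
Let $t\ge3$ and $r\ge\rho(t)$ be odd. Is there a simple $r$-regular graph without an $(r-t,t)$-coloring?
\end{problem}

\end{document}
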